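\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\renewcommand{\qedsymbol}{$\blacksquare$}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\E}{\mathbb E}
\newcommand{\PP}{\mathbb P}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\RR}{\mathcal R}
\newcommand{\bX}{\mathbf X}
\newcommand{\bz}{\mathbf z}
\newcommand{\one}{\mathbf 1}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\BC}{BC}

\title{Sharp Ergodic Theorems for Weak Asymptotic Pseudotrajectories\\ of Set-valued Dynamical Systems}
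\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Faure and Roth proved that the time averages over $[0,t]$ of a uniformly continuous weak asymptotic pseudotrajectory, for a set-valued dynamical system on a compact space, accumulate almost surely on invariant measures. We remove the assumptions of compactness and continuity, and we determine all the methods of averaging for which the conclusion holds. The criterion is asymptotic translation invariance together with a convex hull condition, whose necessity comes from the Park--Pham theorem on selector processes. In particular, the conclusion holds uniformly over all time windows of logarithmic length, and this length is optimal. We also obtain necessary and sufficient conditions on the weights for stochastic approximation algorithms, without assuming that the iterates are bounded.
\end{abstract}

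\section{Introduction}

Let $\Phi$ be a set-valued dynamical system on a compact metric space $(M,d)$, and let $S_\Phi$ be its set of entire solutions. The distance between a process $\bX$ with values in $M$ and the dynamics is measured by
\[
e_T(t):=\inf_{\bz\in S_\Phi}\ \sup_{s\in[0,T]}d(\bX(t+s),\bz(s)).
\]
When $e_T(t)\to0$ for every $T>0$, one speaks of an \emph{asymptotic pseudotrajectory}. This notion is due to Bena\"im and Hirsch \cite{BH} for semiflows and to Bena\"im, Hofbauer and Sorin \cite{BHS} in the set-valued case. It does not apply to algorithms with slowly decreasing steps or heavy-tailed noise, which may leave the solutions infinitely often. For such processes Bena\"im and Schreiber \cite{BS} introduced a weaker notion. In the set-valued form given by Faure and Roth \cite{FR}, $\bX$ is a \emph{weak asymptotic pseudotrajectory} (WAPT) if
\begin{itemize}
\item[(i)] its paths are almost surely uniformly continuous,
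\item[(ii)] it is progressively measurable for a filtration $(\F_t)$,
\item[(iii)] for all $T,\alpha>0$, $\PP(e_T(t)\ge\alpha\mid\F_t)\to0$ almost surely.
\end{itemize}
Our starting point is their main result.

\medskip\noindent
\textbf{Theorem A} (\cite{FR}, Theorem 3.2). \emph{If $\bX$ is a WAPT for $\Phi$ then, with probability one, each limit point of $\frac1t\int_0^t\delta_{\bX(s)}ds$ is an invariant measure of $\Phi$, and is therefore carried by the Birkhoff center.}

\medskip
For semiflows this goes back to \cite{BS}, where compactness and uniform continuity are not required. Bianchi and Rios-Zertuche \cite{BRZ} obtained invariance for stochastic approximations of differential inclusions by means of closed measures. They consider bounded iterates, noise with a conditional moment of order $q>1$, and averages weighted by the step sizes. Constant steps are studied in \cite{BHSa}, and deterministic pseudo-orbits of maps on Polish spaces in \cite{LX}. Katselis \cite{Kat} treats both step-weighted and unweighted averages, with rates, when there is a globally exponentially stable equilibrium.

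These works deal with particular averages. Here we consider $\int\delta_{\bX(s)}\rho(ds)$, where $\rho$ ranges over an arbitrary family $\RR$ of probability measures on $\R_+$ and its mass goes to infinity. We ask for which families the conclusion of Theorem A is true. The answer is as follows (see Theorem \ref{th:main}).

\medskip\noindent
\textbf{Theorem B.} \emph{The conclusion of Theorem A holds along $\RR$ for every WAPT if and only if
\begin{itemize}
\item[(L)] the measures $\rho$ are asymptotically invariant under translations, and
\item[(H)] the vectors $(\rho([k,k+1)))_k$ are asymptotically within any prescribed $\ell^1$-distance of the convex hull of some sequence of probability vectors $\sigma_j$ with $\|\sigma_j\|_\infty=O(1/\log j)$.
\end{itemize}
Sufficiency holds on Polish spaces, without tightness and without continuity of the paths. Necessity holds already for Lipschitz processes in compact subsets of the line or the plane.}

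\medskip
Theorem \ref{th:speed} gives the exact criterion when the rate of convergence in (iii) is prescribed. These results have three concrete consequences.
\begin{itemize}
\item For nondecreasing $\ell$, Theorem A holds uniformly over all windows $[a,b]$ with $b-a\ge\ell(a)$ if and only if $\liminf\ell(t)/\log t>0$ (Corollary \ref{cor:windows}).
\item For stochastic approximation, we characterize the admissible weights under each of three usual assumptions on the noise (Theorem \ref{th:sa}). The iterates may be unbounded.
\item For nonincreasing steps $\gamma_n$, the unweighted averages $\frac1N\sum_{n\le N}\delta_{x_n}$ are admissible under a moment assumption if and only if $n\gamma_n\to\infty$. Under uniform integrability alone, the critical step size is $\log\log n/n$ (Corollary \ref{cor:cesaro}).
\end{itemize}

Several ingredients come from elsewhere. Lifting empirical measures to the space of solutions is the method of \cite{Art,FR}. Condition (L) is a continuous-time form of Lorentz's strong regularity \cite{Lor}. The sufficiency of (H) is in the spirit of Hill's work on the Borel property \cite{Hill}, and logarithmic windows recall the Erd\H os--R\'enyi law \cite{ER}. The form of (H) is modelled on Talagrand's convex hull theorem for Gaussian processes \cite{Tal}. Its necessity rests on the theorem of Park and Pham \cite{PP}, together with the cloning argument of Przyby\l owski and Riordan \cite{PR}.

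Section 2 sets up the dynamics, the invariant measures and the averaging schemes. Section 3 contains the main theorems and the example of moving windows. Section 4 is devoted to stochastic approximation. The more technical proofs, including the counterexamples, are in the appendices.

\section{Ergodic theory for set-valued dynamical systems}

\subsection{Generalities}

Let $(E,d)$ be a complete separable metric space, and let $V_r$ be the closed ball of radius $r$ around a fixed point. For arbitrary maps $\mathbf x,\mathbf y:\R_+\to E$, put $\pi_0(\mathbf x)=\mathbf x(0)$, $\Theta_s\mathbf x=\mathbf x(s+\cdot)$ and
\[
D(\mathbf x,\mathbf y):=\sup_{u\ge0}e^{-u}\min\{1,d(\mathbf x(u),\mathbf y(u))\}.
\]
This distance metrizes uniform convergence on compact intervals, and $D(\Theta_s\mathbf x,\Theta_s\mathbf y)\le e^sD(\mathbf x,\mathbf y)$. We describe a set-valued system by its forward solutions.

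\begin{definition}
A \emph{solution set} is a nonempty set $S\subset\mathcal C(\R_+,E)$ such that
\begin{itemize}
\item[a)] $\Theta_sS\subset S$ for all $s\ge0$,
\item[b)] $S\cap\pi_0^{-1}(K)$ is compact for every compact $K\subset E$.
\end{itemize}
\end{definition}

By b), $S$ is closed, hence Polish. The trajectories of a continuous semiflow on $E$ form a solution set. So do the restrictions to $\R_+$ of the elements of $S_\Phi$, for $\Phi$ as in the introduction (\cite{FR}, Proposition 2.3). A third example is the set of all solutions of
\begin{equation}\label{eq:di}
\dot\bz\in F(\bz),
\end{equation}
where $F:\R^p\rightrightarrows\R^p$ is \emph{standard}: upper semicontinuous, with nonempty compact convex values and at most linear growth (see \cite{AC}). Given a compact set $M$ that is a union of entire orbits of \eqref{eq:di}, one may also keep only the entire solutions lying in $M$. This is the restricted system used in \cite{FR}.

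\subsection{Invariant measures}

A finite measure $\mu$ on $E$ is \emph{invariant} if it is the image $\pi_0^*(\nu)$ of a measure $\nu$ on $S$ which is invariant under every $\Theta_s$. The zero measure is allowed. By Poincar\'e's recurrence theorem, $\nu$-almost every $\bz$ returns arbitrarily close to $\bz(0)$ at arbitrarily large times. Hence $\mu$ is carried by the \emph{Birkhoff center} $\BC(S)$, the closure of the set of initial points of such solutions.

\begin{remark}
For probability measures this agrees with the definition of \cite{FR}, which uses entire solutions. Indeed, the images of $\nu$ under the maps $\bz\mapsto\bz(j+\cdot)\in\mathcal C([-j,\infty),E)$, $j\in\N$, are consistent. Their projective limit is a translation invariant measure on entire solutions, with marginal $\mu$. This classical construction, the natural extension, also answers positively the question on semi-invariant measures at the end of \cite{FR}.
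\end{remark}

\subsection{Averaging schemes}

An \emph{averaging scheme} is a set $\RR$ of probability measures on $\R_+$ such that
\[
\RR_A:=\{\rho\in\RR:\rho([0,A])\le1/A\}
\]
is nonempty for all $A\ge1$. We write $\rho_n\to\infty$ if, for every $A$, $\rho_n\in\RR_A$ for large $n$. Accordingly, $\limsup_{\rho\to\infty}$ means $\lim_{A\to\infty}\sup_{\rho\in\RR_A}$. To $\rho$ we associate the probability vector $\bar\rho(k):=\rho([k,k+1))$ on $\N=\{0,1,\dots\}$. A set $B\subset\N$ is \emph{negligible} if $\lim_{\rho\to\infty}\bar\rho(B)=0$.

A \emph{speed} is a nondecreasing sequence $m=(m_k)$ with $m_k\ge1$ and $m_k\to\infty$. For a positive sequence $b$, set $\|\sigma\|_b:=\sup_k\sigma(k)/b_k$. In what follows, $\Sigma$ always denotes a countable family of finitely supported probability vectors on $\N$, and distances between vectors are taken in $\ell^1$. We use three conditions on $\RR$.

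\begin{itemize}
\item[(L)] For every bounded Lipschitz function $g:\R\to\R$ and every $s\in\R$,
\[
\lim_{\rho\to\infty}\int\big(g(t+s)-g(t)\big)\rho(dt)=0.
\]
\item[(H)] For every $\eps>0$ there are $\Sigma$ and $C>0$ such that
\[
\sum_{\sigma\in\Sigma}e^{-C/\|\sigma\|_\infty}<\infty\quad\text{and}\quad\limsup_{\rho\to\infty}\dist(\bar\rho,\conv\Sigma)\le\eps .
\]
\item[(H$_m$)] For every $\eps>0$ there is $\Sigma$ such that
\[
\sum_{\sigma\in\Sigma}e^{-\eps/\|\sigma\|_m}<\infty\quad\text{and}\quad\limsup_{\rho\to\infty}\dist(\bar\rho,\conv\Sigma)\le\eps .
\]
\end{itemize}
Enumerating $\Sigma$ by decreasing norm shows that the series in (H) converges for some $C$ exactly when $\|\sigma_j\|_\infty=O(1/\log j)$, as in Theorem B.

\begin{lemma}\label{lem:flat}
If \textup{(L)} holds, then $\lim_{\rho\to\infty}\|\bar\rho\|_\infty=0$.
\end{lemma}

\begin{proof}
Otherwise there are $\eta>0$, $\rho_i\to\infty$ and integers $k_i$ with $\bar\rho_i(k_i)\ge\eta$ and $k_{i+1}-k_i\to\infty$. Let $g(t)=(1-\dist(t,\bigcup_i[k_i,k_i+1]))^+$. For fixed $N$, we have $\sum_{l=0}^{N-1}g(t+3l)\le1$ when $t$ is large. By (L), each term has $\rho_i$-integral at least $\eta-o(1)$. Thus $N\eta\le1$ for all $N$, which is absurd.
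\end{proof}

\section{Ergodic properties of weak asymptotic pseudotrajectories}

\subsection{Definition}

Fix a solution set $S$ and a filtration $(\F_t)$. A sequence of events $(A_k)$ is \emph{rare} if $A_k\in\F_{k+T}$ for some fixed integer $T\ge1$, and $\PP(A_k\mid\F_k)\to0$ almost surely. It has \emph{speed $m$} if, in addition,
\[
\limsup_{k\to\infty}\frac1{m_k}\log\PP(A_k\mid\F_k)<0\quad\text{almost surely.}
\]
For a path $\bX:\R_+\to E$ and $r,\alpha>0$, let
\[
B(r,\alpha):=\{k\in\N:\ \exists t\in[k,k+1),\ \bX(t)\in V_r\text{ and }D(\Theta_t\bX,S)>\alpha\}.
\]

\begin{definition}
A process $\bX$ with Borel paths is a \emph{local WAPT} (with speed $m$) if, for all $r,\alpha>0$, there is a rare sequence $(A_k)$ (with speed $m$) such that, almost surely, $A_k$ occurs for all but finitely many $k\in B(r,\alpha)$.
\end{definition}

Every WAPT is a local WAPT: take $A_k=\{e_T(k)\ge\alpha\}$ with $e^{1-T}\le\alpha$. The same choice works for the processes of \cite{BS} on $E$, once the filtration is completed. A local WAPT need not be continuous, and nothing is asked of it at infinity.

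\subsection{Ergodic behavior}

For $\rho\in\RR$, define
\[
\mu_\rho:=\int\delta_{\bX(s)}\,\rho(ds).
\]
A finite measure $\mu$ is a \emph{limit point} if, for some sequence $\rho_n\to\infty$, we have $\int f\,d\mu_{\rho_n}\to\int f\,d\mu$ for every bounded continuous $f$ with bounded support. This includes weak limit points and, on $\R^p$, all vague limit points.

We call $\RR$ \emph{admissible for $\bX$} if, almost surely, all limit points are invariant, and hence carried by $\BC(S)$. The null set is the same for all sequences $(\rho_n)$, so these may be chosen after the path has been observed.

\begin{theorem}\label{th:main}
For an averaging scheme $\RR$, the following statements are equivalent:
\begin{itemize}
\item[(i)] $\RR$ is admissible for every local WAPT of every solution set;
\item[(ii)] $\RR$ is admissible for every WAPT with Lipschitz paths, relative to a standard differential inclusion restricted to a compact invariant subset of $\R$ or $\R^2$;
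\item[(iii)] $\RR$ satisfies \textup{(L)} and \textup{(H)}.
\end{itemize}
\end{theorem}

\begin{theorem}\label{th:speed}
Let $m$ be a speed. The same equivalence holds when \textup{(i)} and \textup{(ii)} are restricted to processes with speed $m$, and \textup{(H)} is replaced by \textup{(H$_m$)}.
\end{theorem}

We first establish some intermediate results. The first one is deterministic.

\begin{proposition}\label{prop:det}
Assume \textup{(L)}. Let $\bX$ be a Borel path for which every $B(r,\alpha)$ is negligible. Then every limit point $\mu$ is invariant.
\end{proposition}

\begin{proof}
Let $\rho_n\to\infty$ be a sequence defining $\mu$.

\emph{Step 1: lifting $\mu$ to $S$.} Take a dense sequence in $S$, and let $Z(t)$ be its first element such that
\[
D(\Theta_t\bX,Z(t))<D(\Theta_t\bX,S)+\frac1{1+t}.
\]
For each $\bz$, the set $\{t:D(\Theta_t\bX,\bz)>a\}$ is the projection of a Borel set. Therefore $Z$ and the sets of times used below are universally measurable.

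Choose radii $r_i\uparrow\infty$ whose spheres are $\mu$-null, and let $\rho_n^i$ be the restriction of $\rho_n$ to $\bX^{-1}(V_{r_i})$. Then $\bX^*(\rho_n^i)$ converges weakly to $\mu|_{V_{r_i}}$. By hypothesis,
\begin{equation}\label{eq:close}
\lim_n\rho_n^i\{t:D(\Theta_t\bX,Z(t))>\alpha\}=0\qquad\text{for all }\alpha>0.
\end{equation}
Put $\nu_n^i:=Z^*(\rho_n^i)$. By \eqref{eq:close}, $\pi_0^*(\nu_n^i)$ also converges weakly to $\mu|_{V_{r_i}}$, so this sequence is tight. Property b) then shows that $(\nu_n^i)_n$ is tight on $S$. After a diagonal extraction, $\nu_n^i\to\nu^i$ weakly for every $i$. The measures $\nu^i$ increase to a measure $\nu$ with $\pi_0^*(\nu)=\mu$.

\emph{Step 2: invariance of $\nu$.} Fix $s>0$, a nonempty compact set $K\subset S$ and $\eps\in(0,1)$. Choose $h\in(0,s)$ such that $D(\Theta_{s+u}\bz,\Theta_s\bz)<\eps/2$ for $\bz\in K$ and $|u|\le h$. With $\eta=e^{-2s}\eps/2$, let
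\[
J=\{t\ge0:D(\Theta_t\bX,K)<\eta\},\qquad J'=\{t\ge0:D(\Theta_t\bX,\Theta_sK)<\eps\}.
\]
Then $J+s+[-h,h]\subset J'$. The Lipschitz function $g(t)=(1-\dist(t,J)/h)^+$, taken to be zero if $J$ is empty, satisfies $\one_J\le g$ and $g(\cdot-s)\le\one_{J'}$. So (L) gives $\rho_n(J)\le\rho_n(J')+o(1)$.

The set $\bX(J')$ is bounded, hence $\rho_n(J')=\rho_n^i(J')$ for all $n$ once $i$ is large. For such $i$, \eqref{eq:close} and the portmanteau theorem yield
\[
\nu^i(K)\le\liminf_n\rho_n(J)\le\limsup_n\rho_n^i(J')\le\nu\{\bz:D(\bz,\Theta_sK)\le2\eps\}.
\]
Letting $i\to\infty$ and then $\eps\to0$, we get $\nu(K)\le\nu(\Theta_sK)$. By inner regularity, $\nu(\Theta_s^{-1}Q)\le\nu(Q)$ for every Borel set $Q\subset S$. Since $\nu$ is finite, the same inequality for $S\setminus Q$ gives equality.
\end{proof}

\begin{proposition}\label{prop:rare}
Let $(A_k)$ be rare, and let $B$ be the set of $k$ such that $A_k$ occurs. Assume either \textup{(H)}, or that $(A_k)$ has speed $m$ and \textup{(H$_m$)} holds. Then $B$ is almost surely negligible.
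\end{proposition}

\begin{proof}
Fix $\eta>0$ and a positive sequence $b$. Let $\xi_k$ be the indicator of
\[
A_k\cap\Big\{\PP(A_k\mid\F_k)\le\tfrac\eta2e^{-b_k}\Big\}.
\]
Let $\sigma$ be a finitely supported probability vector and $\lambda=1/\|\sigma\|_b$. Since $\lambda\sigma(k)\le b_k$ and $e^x-1\le xe^x$,
\[
\E\big(e^{\lambda\sigma(k)\xi_k}\mid\F_k\big)\le1+\tfrac\eta2\lambda\sigma(k)\le e^{\eta\lambda\sigma(k)/2}.
\]
As $\xi_k$ is $\F_{k+T}$-measurable, this bound can be iterated along each residue class modulo $T$. H\"older's inequality over the $T$ classes gives $\E\exp(\frac\lambda T\sum_k\sigma(k)\xi_k)\le e^{\eta\lambda/(2T)}$. By Markov's inequality,
\begin{equation}\label{eq:exp}
\PP\Big(\sum_k\sigma(k)\xi_k\ge\eta\Big)\le\exp\Big(-\frac{\eta}{2T\|\sigma\|_b}\Big).
\end{equation}

Under (H), take $\Sigma$ and $C$ corresponding to $\eps=\eta$, and let $b_k=2TC/\eta$. Under (H$_m$), fix $\theta>0$, let $b=\theta m$, and take $\Sigma$ corresponding to $\eps=\min\{\eta,\eta\theta/(2T)\}$. In both cases \eqref{eq:exp} is summable over $\Sigma$. So almost surely $\sum_k\sigma(k)\xi_k<\eta$ for all but finitely many $\sigma\in\Sigma$.

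Let $\Omega_b$ be the event that $\xi_k=\one_{A_k}$ for all large $k$. Almost surely on $\Omega_b$ there is an integer $N$ such that $\sigma(B\cap[N,\infty))\le\eta$ for \emph{all} $\sigma\in\Sigma$, because the exceptional vectors have finite supports. This inequality extends to $\conv\Sigma$. Since $\bar\rho([0,N))\to0$, we obtain $\limsup_{\rho\to\infty}\bar\rho(B)\le2\eta$.

In the first case $\Omega_b$ has probability one. In the second case the union of the $\Omega_b$ over $\theta=1,\frac12,\frac13,\dots$ has probability one. As $\eta$ is arbitrary, the result follows.
\end{proof}

We turn to the converse. Given a positive sequence $b$, let $W_b$ be the random subset of $\N$ that contains each $k$ independently with probability $e^{-b_k}$. The next lemma is proved in Appendix \ref{app:hull}.

\begin{lemma}\label{lem:hull}
There is an absolute constant $\kappa$ with the following property. Let $\eps\in(0,1)$, and let $\Lambda$ be a nonempty set of probability vectors on $\N$ such that $\E\sup_{\lambda\in\Lambda}\lambda(W_b)\le\eps/\kappa$. Then there is $\Sigma$ such that
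\[
\sum_{\sigma\in\Sigma}e^{-1/\|\sigma\|_b}\le\frac12\qquad\text{and}\qquad\sup_{\lambda\in\Lambda}\dist(\lambda,\conv\Sigma)\le\eps.
\]
\end{lemma}

\begin{proposition}\label{prop:test}
\textup{a)} Condition \textup{(H$_m$)} holds if and only if $W_{\theta m}$ is almost surely negligible for every $\theta>0$.

\textup{b)} Condition \textup{(H)} holds if and only if \textup{(H$_m$)} holds for every speed $m$.
\end{proposition}

\begin{proof}
a) The events $\{k\in W_{\theta m}\}$ are rare with speed $m$ for the filtration generated by $W_{\theta m}\cap[0,t)$. The direct implication thus follows from Proposition \ref{prop:rare}. Conversely, let $\eps\in(0,1)$. By dominated convergence, $\E\sup_{\rho\in\RR_A}\bar\rho(W_{\eps m})\le\eps/\kappa$ for large $A$. Lemma \ref{lem:hull} with $b=\eps m$ provides the required $\Sigma$.

b) The direct implication follows from Proposition \ref{prop:rare} and a). Suppose that (H) fails for some $\eps\in(0,1)$, and put $\delta=\eps/\kappa$. Applying Lemma \ref{lem:hull} to the constant sequence $b\equiv i$, we see that
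\[
\E\sup_{\rho\in\RR_A}\bar\rho(W_i)>\delta\qquad\text{for all integers }i,A\ge1.
\]
By monotone convergence we can choose integers $2/\delta<A_1<A_2<\cdots$ such that
\[
\E\sup_{\rho\in\RR_{A_i}}\bar\rho\big(W_i\cap[A_i,A_{i+1})\big)>\delta/2.
\]
Set $m_k=i$ on $[A_i,A_{i+1})$ and $m_k=1$ for $k<A_1$. Then $\E\limsup_{\rho\to\infty}\bar\rho(W_m)\ge\delta/2$, so (H$_m$) fails by a).
\end{proof}

In particular, (H) and (H$_m$) depend only on the family of negligible sets. The last lemma is proved in Appendix \ref{app:counter}.

\begin{lemma}\label{lem:counter}
If \textup{(L)} or \textup{(H$_m$)} fails, there is a process as in Theorem \ref{th:main} \textup{(ii)}, with speed $m$, for which $\RR$ is not admissible.
\end{lemma}

\begin{proof}[Proof of Theorems \ref{th:main} and \ref{th:speed}]
Assume (iii). By Proposition \ref{prop:rare}, almost surely all the sets $B(i,1/i)$, $i\ge1$, are negligible. By monotonicity so are all the $B(r,\alpha)$, and Proposition \ref{prop:det} gives (i). Clearly (i) implies (ii). Finally, (ii) implies (iii) by Lemma \ref{lem:counter}, combined with Proposition \ref{prop:test} b) in the case of Theorem \ref{th:main}.
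\end{proof}

\subsection{An example: moving windows}

Let $\ell:\R_+\to[1,\infty)$ be nondecreasing. Let $\RR^\ell$ consist of the uniform laws on all intervals $[a,b]$ with $a\ge0$ and $b-a\ge\ell(a)$. It contains the averages of Theorem A for $t\ge\ell(0)$.

\begin{corollary}\label{cor:windows}
The scheme $\RR^\ell$ is admissible
\begin{itemize}
\item[a)] for all local WAPTs if and only if $\liminf_k\ell(k)/\log k>0$;
\item[b)] for all local WAPTs with speed $m$ if and only if $\ell(k)\to\infty$ and $\ell(k)m_k/\log k\to\infty$.
\end{itemize}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:flat}, (L) requires $\ell\to\infty$. Conversely, if $\ell\to\infty$, then $\rho\to\infty$ forces $b-a\to\infty$, and (L) holds. Assume from now on that $\ell\to\infty$.

Let $\Sigma$ consist of the uniform vectors $u_{k,h}$ on $\{k,\dots,k+h-1\}$, for integers $k\ge0$ and $h\ge\ell(k)$. If $\rho$ is uniform on $[a,b]$, then $\bar\rho$ is within $4/h$ of $u_{k,h}\in\Sigma$, where $k=\lfloor a\rfloor$ and $h=\lceil b\rceil-k$. We have $\|u_{k,h}\|_\infty=1/h$ and $\|u_{k,h}\|_m=1/(hm_k)$. The series in (H) and (H$_m$) are therefore at most constant multiples of $\sum_ke^{-C\ell(k)}$ and $\sum_ke^{-\eps\ell(k)m_k}$. This proves sufficiency in a) and b).

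Suppose that $\ell(k)m_k\le C\log k$ for infinitely many $k$. For such $k$, the interval $[k/2,k]$ contains at least $ck/\log k$ disjoint intervals with integer endpoints and length $\lceil\ell(k)\rceil$, where $c>0$ is a constant. The uniform law $\rho$ on each of them belongs to $\RR^\ell$. With $\theta=1/(4C)$, the corresponding events $\{\bar\rho(W_{\theta m})=1\}$ are independent and have probability at least $k^{-1/2}$. So one of them occurs with probability tending to one. Thus $W_{\theta m}$ is almost surely not negligible, and (H$_m$) fails.

Finally, if $\liminf\ell(k)/\log k=0$, a sufficiently slow speed satisfies $\ell(k)m_k\le\log k$ infinitely often. Hence (H) fails.
\end{proof}

For example, on a compact space, let $O$ be a neighborhood of the Birkhoff center and let $c>0$. Almost surely, the proportion of time that a WAPT spends outside $O$ during $[t,t+c\log t]$ tends to zero.

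Neither of the conditions (L) and (H) implies the other. Windows with $\ell(t)\sim\sqrt{\log t}$ satisfy only (L). The measures $\frac1N\sum_{k<N}\delta_k$ satisfy only (H).

\section{Stochastic approximation algorithms}

\subsection{General weights}

Fix deterministic steps $\gamma_n>0$ with $\gamma_n\to0$ and $\sum_n\gamma_n=\infty$. Put
\[
\tau_n=\sum_{i=1}^n\gamma_i,\qquad n(t)=\min\{n\ge0:\tau_n\ge t\},\qquad\bar\gamma_k=\sup_{i>n(k)}\gamma_i .
\]
Let $F$ be standard, and let $S$ be the set of all solutions of \eqref{eq:di}. Denote by $F^\delta(x)$ the set of points within distance $\delta$ of $F(z)$ for some $z$ with $|z-x|\le\delta$.

\begin{definition}
An \emph{algorithm} is a sequence $(x_n)$ in $\R^p$, adapted to a filtration $(\G_n)$, such that
\[
x_n-x_{n-1}\in\gamma_n\big(F^{\delta_n}(x_{n-1})+U_n\big),
\]
where $(U_n)$ is a martingale difference sequence and $\delta_n\to0$ almost surely.
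\end{definition}

Write $U_n^r=U_n\one_{\{|x_{n-1}|\le r\}}$. We consider three assumptions on the noise, each required for every $r>0$:
\begin{itemize}
\item[(N1)] $\lim_{R\to\infty}\sup_n\E(|U_n^r|\one_{\{|U_n^r|>R\}}\mid\G_{n-1})=0$ almost surely;
\item[(N2)] for some $q>1$, $\sup_n\E(|U_n^r|^q\mid\G_{n-1})<\infty$ almost surely;
\item[(N3)] $\sup_n|U_n^r|$ is bounded by a constant.
\end{itemize}
Set $\bX(t)=x_{n(t)}$ and $\F_t=\G_{n(t)}$. Any weighted average $\sum_nw_n\delta_{x_n}$ equals $\mu_\rho$ for $\rho=\sum_nw_n\delta_{\tau_n}$. Two speeds are attached to the steps:
\[
m'_k=1+1/\bar\gamma_k,\qquad m''_k=1+\log m'_k .
\]

\begin{theorem}\label{th:sa}
Let $\RR$ be a scheme whose elements are carried by $\{\tau_n:n\ge0\}$. It is admissible for all algorithms with steps $(\gamma_n)$, in all dimensions and for all standard $F$, whose noise satisfies
\begin{itemize}
\item[a)] \textup{(N1)}, if and only if \textup{(L)} and \textup{(H)} hold;
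\item[b)] \textup{(N2)}, if and only if \textup{(L)} and \textup{(H$_{m''}$)} hold;
\item[c)] \textup{(N3)}, if and only if \textup{(L)} and \textup{(H$_{m'}$)} hold.
\end{itemize}
For the necessity in \textup{b)} and \textup{c)}, the steps are assumed to be nonincreasing.
\end{theorem}

We use a pathwise estimate, proved in Appendix \ref{app:track}.

\begin{lemma}\label{lem:track}
Given $r,\alpha>0$, there are $r',\beta>0$ and an integer $T$ with the following property. Let $t>0$ and $|\bX(t)|\le r$. Assume that $\gamma_i,\delta_i\le\beta$ for $i\ge n(t)$, and that
\[
\max_{n(t)\le n\le n(t+T)}\Big|\sum_{n(t)<i\le n}\gamma_iU_i^{r'}\Big|\le\beta.
\]
Then $D(\Theta_t\bX,S)\le\alpha$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{th:sa}]
Necessity is proved in Appendix \ref{app:counter}. For sufficiency, we show that $\bX$ is a local WAPT under (N1), with speed $m''$ under (N2) and speed $m'$ under (N3). Theorems \ref{th:main} and \ref{th:speed} then apply.

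Fix $r,\alpha$ and take $r',\beta,T$ from Lemma \ref{lem:track}. In each case we choose events $C_i\in\G_{i-1}$ which almost surely occur for all large $i$, and we put
\[
A_k=\Big\{\max_{n(k)\le n\le n(k+T+1)}\Big|\sum_{n(k)<i\le n}\gamma_iU_i^{r'}\one_{C_i}\Big|>\beta/2\Big\}\in\F_{k+T+1}.
\]
By the lemma, $A_k$ occurs for all large $k\in B(r,\alpha)$. The sums in $A_k$ form a martingale, and the steps involved add up to at most $T+2$ when $k$ is large. Below, $c$ denotes positive constants independent of $k$.

Under (N3), take $C_i=\Omega$. The Azuma--Hoeffding inequality, applied to each coordinate, gives $\PP(A_k\mid\F_k)\le2p\,e^{-c/\bar\gamma_k}$.

Under (N2), we may assume $q\le2$. Take $C_i=\{\E(|U_i^{r'}|^q\mid\G_{i-1})\le\gamma_i^{-(q-1)/2}\}$. Burkholder's inequality gives
\[
\PP(A_k\mid\F_k)\le c\sum_{n(k)<i\le n(k+T+1)}\gamma_i^{\,q-(q-1)/2}\le c\,\bar\gamma_k^{(q-1)/2}.
\]

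Under (N1), the variables $h_i=\E(|U_i^{r'}|\one_{\{|U_i^{r'}|>\gamma_i^{-1/4}\}}\mid\G_{i-1})$ tend to zero almost surely. Choose $n_1<n_2<\cdots$ with $\PP(\sup_{i\ge n_j}h_i>1/j)\le2^{-j}$. Let $\eps_i=1/j$ on $[n_j,n_{j+1})$ and $\eps_i=1$ for $i<n_1$. By the Borel--Cantelli lemma we may take $C_i=\{h_i\le\eps_i\}$. Split $U_i^{r'}\one_{C_i}$ at the level $\gamma_i^{-1/4}$ and center both parts. Doob's $L^2$ inequality for the first part and Markov's inequality for the second give
\[
\PP(A_k\mid\F_k)\le c\big(\bar\gamma_k^{1/2}+\eps_{n(k)}\big)\longrightarrow0.\qedhere
\]
\end{proof}

\begin{remark}
The scheme $\tau_N^{-1}\sum_{n<N}\gamma_{n+1}\delta_{\tau_n}$ differs from the uniform law on $[0,\tau_N]$ by $o(1)$, both on bounded Lipschitz functions and through the vectors $\bar\rho$. It therefore satisfies \textup{(L)} and \textup{(H)}. For standard maps, the invariance result of \cite{BRZ} thus extends to uniformly integrable noise and to the vague limit points of unbounded sequences.
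\end{remark}

\subsection{Unweighted averages}

\begin{corollary}\label{cor:cesaro}
Assume that the steps are nonincreasing. The averages $\frac1N\sum_{n=1}^N\delta_{x_n}$ are admissible
\begin{itemize}
\item[a)] for all algorithms satisfying \textup{(N2)} if and only if $n\gamma_n\to\infty$, and the same is true for \textup{(N3)};
\item[b)] for all algorithms satisfying \textup{(N1)} if and only if $\sum_j\exp(-C\,2^j\gamma_{2^j})<\infty$ for some $C>0$.
\end{itemize}
\end{corollary}

For instance, if $\gamma_n\sim(\log\log n)^a/n$, the condition in a) is $a>0$ and the condition in b) is $a\ge1$.

\begin{proof}
Let $\rho_N=\frac1N\sum_{n=1}^N\delta_{\tau_n}$. We first show that (L) is equivalent to $n\gamma_n\to\infty$. If $n\gamma_n\le C$ infinitely often, then for these $n$ the measure $\rho_{2n}$ gives mass at least $1/2$ to an interval of length $C$. By Lemma \ref{lem:flat}, (L) fails.

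Conversely, spread each atom of $\rho_N$ uniformly over $(\tau_{n-1},\tau_n]$. This changes the integral of a Lipschitz function by $O(\tau_N/N)=o(1)$. The resulting density has total variation $2/(N\gamma_N)$, so (L) holds if $n\gamma_n\to\infty$.

Put $\ell_j=2^j\gamma_{2^j}$. The series condition in b) forces $\ell_j\to\infty$, that is, $n\gamma_n\to\infty$. We may therefore assume this from now on.

The scheme formed by the measures $2^{-j}\sum_{2^j<n\le2^{j+1}}\delta_{\tau_n}$ has the same negligible sets as $(\rho_N)$. It suffices to test (H) and (H$_m$) on the associated vectors, which we call $\sigma_j$. With $c=2+2\gamma_1$, they satisfy
\begin{equation}\label{eq:dyadic}
\|\sigma_j\|_\infty\le2^{-j}\big(1+1/\gamma_{2^{j+1}}\big)\le c/\ell_{j+1}.
\end{equation}

a) Since (N3) implies (N2), it is enough to check (H$_{m''}$). Let $k_j$ be the first $k$ with $\bar\gamma_k\le2^{-j/2}$. For $k\ge k_j$ we have $m''_k\ge j/3$, so that $\sigma_j(k)/m''_k\le3c/(j\ell_{j+1})$. For $k\le k_j-2$, the interval $[k,k+1)$ contains at most $1+2^{j/2}$ of the points $\tau_n$, so that $\sigma_j(k)\le2^{1-j/2}$.

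For large $j$, delete the coordinate $k_j-1$ from $\sigma_j$ and normalize. By \eqref{eq:dyadic}, the new vectors $\sigma_j'$ satisfy $\|\sigma_j-\sigma_j'\|_1\to0$. Moreover $\|\sigma'_j\|_{m''}=o(1/j)$. So $\Sigma=\{\sigma_j'\}$ works for every $\eps$.

b) If the series converges for some $C$, then \eqref{eq:dyadic} gives (H) with $\Sigma=\{\sigma_j\}$. Suppose it diverges for all $C$. The support $G_j$ of $\sigma_j$ has at most $\ell_j+2$ elements. For large $j$ it lies strictly to the left of $G_{j+2}$, because $\tau_{2^{j+2}}-\tau_{2^{j+1}}\ge\ell_{j+2}/2$.

Cut $\N$ into consecutive finite intervals $J_1,J_2,\dots$ with $\sum_{j\in J_i}e^{-i(\ell_j+2)}\ge1$. Choose a speed $m$ which is at most $i$ on $G_j$ whenever $j\in J_i$. Then $\sum_j\PP(G_j\subset W_m)=\infty$. The second Borel--Cantelli lemma, applied to even or to odd $j$, shows that $\sigma_j(W_m)=1$ infinitely often. By Proposition \ref{prop:test}, (H) fails.
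\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:hull}}\label{app:hull}

We use Talagrand's selector process conjecture, proved by Park and Pham, in the following form.

\begin{theorem}[\cite{PP}, Theorem 1.2]\label{th:pp}
There is an absolute constant $\kappa_0$ with the following property. Let $Y$ be a finite set and $0<p<1$, and let $Y_p$ contain each element of $Y$ independently with probability $p$. Let $\delta>0$, and let $\Lambda'$ be a set of nonnegative vectors on $Y$ with $\E\sup_{\lambda\in\Lambda'}\lambda(Y_p)\le\delta$. Then there is a family $\mathcal K'$ of subsets of $Y$ with $\sum_{G\in\mathcal K'}p^{|G|}\le1/2$, such that every $B\subset Y$ with $\sup_{\lambda\in\Lambda'}\lambda(B)>\kappa_0\delta$ contains a member of $\mathcal K'$.
\end{theorem}

Set $\kappa=2(\kappa_0+1)$, $\delta=\eps/\kappa$, $p_k=e^{-b_k}$ and $b(G)=\sum_{k\in G}b_k$. Call a finite set $B\subset\N$ \emph{heavy} if $\sup_{\lambda\in\Lambda}\lambda(B)>\kappa_0\delta$. The first two steps produce a family $\mathcal K$ of finite sets such that
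\begin{equation}\label{eq:cover}
\sum_{G\in\mathcal K}e^{-b(G)}\le\frac12,\qquad\text{and every heavy set contains a member of }\mathcal K.
\end{equation}

\emph{Step 1: subsets of $\{0,\dots,N\}$.} We follow the cloning argument of \cite{PR}. Let $N_k=\lceil p_k/p\rceil$. As $p\to0$, we have $1-(1-p)^{N_k}\to1-e^{-p_k}<p_k$. So we can fix $p$ such that
\[
1-(1-p)^{N_k}\le p_k\le N_kp\qquad(k\le N).
\]
Let $Y=\{(k,i):k\le N,\ 1\le i\le N_k\}$. A \emph{section} $s$ chooses an index $s_k\le N_k$ for each $k\le N$, and we write $s(G)=\{(k,s_k):k\in G\}$. Let $\Lambda'$ consist of the vectors $(k,i)\mapsto\lambda(k)\one_{\{i=s_k\}}$, for all $\lambda\in\Lambda$ and all sections $s$.

The supremum over $\Lambda'$ of the weight of a subset of $Y$ equals the supremum over $\Lambda$ of the weight of its projection. The projection of $Y_p$ is stochastically dominated by $W_b$. Hence Theorem \ref{th:pp} applies and gives a family $\mathcal K'$.

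For a section $s$, let $\mathcal K_s=\{G\subset\{0,\dots,N\}:s(G)\in\mathcal K'\}$. If $B\subset\{0,\dots,N\}$ is heavy, then $s(B)$ contains a member of $\mathcal K'$, so $B$ contains a member of $\mathcal K_s$. For a uniformly random section,
\[
\E\sum_{G\in\mathcal K_s}e^{-b(G)}\le\sum_{G'\in\mathcal K'}\ \prod_{(k,i)\in G'}\frac{p_k}{N_k}\le\sum_{G'\in\mathcal K'}p^{|G'|}\le\frac12.
\]
So some $\mathcal K_s$, which we call $\mathcal K^N$, satisfies \eqref{eq:cover} for the heavy subsets of $\{0,\dots,N\}$.

\emph{Step 2: passing to $\N$.} There are countably many finite subsets of $\N$. Along a subsequence, the indicator of $\mathcal K^N$ therefore converges pointwise to the indicator of a family $\mathcal K$. Fatou's lemma gives the bound in \eqref{eq:cover}. The covering property passes to the limit because a heavy set has finitely many subsets. Note that $\emptyset\notin\mathcal K$.

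\emph{Step 3: decomposition.} For $G\in\mathcal K$, let $\sigma_G(k)=b_k\one_G(k)/b(G)$. Then $1/\|\sigma_G\|_b=b(G)$, so $\Sigma=\{\sigma_G:G\in\mathcal K\}$ satisfies the first assertion of the lemma.

Given $\lambda\in\Lambda$, start from its restriction to a finite set of mass at least $1-\delta$. As long as the support of the current vector contains some $G\in\mathcal K$, subtract the largest multiple of $\sigma_G$ that keeps the vector nonnegative. Each subtraction shrinks the support, so the procedure stops. The final support is not heavy, so the final vector has mass at most $\kappa_0\delta$.

We have written $\lambda=\sum_Ga_G\sigma_G+\lambda'$, where the sum is finite, $a_G\ge0$, and $\lambda'\ge0$ has mass $\eta\le(\kappa_0+1)\delta=\eps/2$. The vector $(1-\eta)^{-1}\sum_Ga_G\sigma_G$ belongs to $\conv\Sigma$ and is within $2\eta\le\eps$ of $\lambda$. \qed

\section{Proof of Lemma \ref{lem:counter} and of necessity in Theorem \ref{th:sa}}\label{app:counter}

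\subsection{Failure of (L)}

Suppose that (L) fails for $g$ and $s$. Translating $g$ if necessary, we may assume $s>0$. Put
\[
y(t)=c\int_t^{t+s}g(u)\,du,\qquad v(t)=\dot y(t)=c\big(g(t+s)-g(t)\big),
\]
with $c>0$ so small that $|\dot v|\le1$. Then $\bz=(y,v)$ is a bounded entire solution of the standard inclusion
\[
\dot y=v,\qquad\dot v\in[-1,1].
\]
The closure of its range is compact and invariant, and $\bz$ is a Lipschitz WAPT with any speed.

A compactly supported invariant measure $\mu=\pi_0^*(\nu)$ satisfies $\int v\,d\mu=\int(y(1)-y(0))\,d\nu=0$. However, $\int v\,d\mu_\rho$ does not tend to zero. So some limit point is not invariant.

The sequence $x_n=\bz(\tau_n)$ is an algorithm with $U_n=0$ and $\delta_n=O(\gamma_n)$. Hence (L) is also necessary in the three cases of Theorem \ref{th:sa}.

\subsection{Failure of (H$_m$): bounded noise}

Let $f:\R\to\R$ be Lipschitz, equal to $-x$ on $[-1,1]$, and vanishing exactly on $\{0\}\cup\{|x|\ge2\}$. The interval $[-2,2]$ is invariant for $\dot x=f(x)$, and invariant measures are carried by the zeros of $f$. We use the following observation, which follows from the portmanteau theorem.

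\medskip\noindent
$(*)$ \emph{Suppose that $|\bX|\le1$, and that $|\bX|\ge c>0$ on $[k,k+1)$ for all $k$ in a set which is not negligible. Then some limit point charges $\{c\le|x|\le1\}$, and so is not invariant.}

\medskip
Let $I_k=\{i:n(k-1)<i\le n(k)\}$. Choose $k_0\ge2$ such that $\gamma_i\le1/4$ for all $i\ge n(k_0-1)$. For $k\ge k_0$ we then have $\sum_{i\in I_k}\gamma_i\in[3/4,5/4]$. In both constructions below, $x_i=0$ for $i\le n(k_0-1)$.

Assume that the steps are nonincreasing and that (H$_{m'}$) fails. By Proposition \ref{prop:test}, there is $\theta>0$ such that $W_{\theta m'}$ is not negligible with positive probability. The same is true of its even part or of its odd part. Call \emph{active} the integers $k\ge k_0$ of that parity.

Let $a=\min\{1,\theta/2\}$. Let $(\zeta_i)$ be independent centered variables with values in $\{a,-1\}$, so that $\PP(\zeta_i=a)=1/(1+a)$. Define
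\[
x_i=(1-\gamma_i)x_{i-1}+\gamma_iU_i,\qquad
U_i=\begin{cases}\operatorname{sign}(x_{n(k-1)})\,\zeta_i&\text{if }i\in I_k\text{ with }k\text{ active},\\0&\text{otherwise,}\end{cases}
\]
with $\operatorname{sign}(0)=1$. Then $|x_i|\le1$, and this is an algorithm for $f$ satisfying (N3).

For active $k$, the events $Q_k=\{\zeta_i=a\text{ for all }i\in I_k\}$ are independent. Since $|I_k|\le\frac54m'_k$, we have $\PP(Q_k)\ge e^{-a|I_k|}\ge e^{-\theta m'_k}$. So the set of active $k$ for which $Q_k$ occurs stochastically dominates the active part of $W_{\theta m'}$.

On $Q_k$ we have $|x_{n(k)}|\ge a(1-e^{-3/4})\ge a/2$. There is no noise on $I_{k+1}$, and $1-\gamma\ge e^{-2\gamma}$ for $\gamma\le1/4$. Thus $|\bX|\ge\frac a2e^{-5/2}$ on $[k,k+1)$. By $(*)$, $\RR$ is not admissible. This argument does not use the support of the measures $\rho$, and it proves necessity in Theorem \ref{th:sa} c).

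We now deduce Lemma \ref{lem:counter}. Given a speed $m$ for which (H$_m$) fails, fill each interval $[k,k+1]$ with $4\lceil m_k\rceil$ equal steps. Then $m\le m'\le9m$, so (H$_{m'}$) fails too. Let $\widehat\bX$ be the affine interpolation of the algorithm above. It is $2$-Lipschitz and adapted to $(\G_{n(t)})$. It has the same limit points as $\bX$, since $\widehat\bX(t)-\bX(t)\to0$.

Variation of constants and an integration by parts give
\[
\sup_{s\le T}\big|\widehat\bX(t+s)-e^{-s}\widehat\bX(t)\big|\le2\max_{n(t)\le n\le n(t+T)}\Big|\sum_{n(t)<i\le n}\gamma_iU_i\Big|+O(\gamma_{n(t)}).
\]
The curve $s\mapsto e^{-s}\widehat\bX(t)$, $s\ge0$, extends to an entire solution in $[-2,2]$. By the Azuma--Hoeffding inequality, for large $t$ the process $\widehat\bX$ satisfies
\[
\PP(e_T(t)\ge\alpha\mid\G_{n(t)})\le2e^{-c/\gamma_{n(t)+1}},\qquad c=c(T,\alpha)>0.
\]
Hence it is a WAPT with speed $m$. \qed

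\subsection{Failure of (H) or (H$_{m''}$): unbounded noise}

Let the steps be arbitrary, and let $m$ be a speed for which (H$_m$) fails. Choose $\theta>0$ such that $W_{\theta m}$ is not negligible with positive probability, and put $p_k=e^{-\theta m_k}$. Increase $k_0$ so that $p_k\le1/2$ for $k\ge k_0$.

For $i\in I_k$ and $k\ge k_0$, let $\zeta_i$ be independent Bernoulli variables with mean $2p_k\gamma_i$. Define
\[
x_i=(1-\gamma_i)x_{i-1}+c_i\zeta_i,\qquad c_i=1-(1-\gamma_i)x_{i-1}\in[0,1].
\]
Thus $x_i\in[0,1]$, and $x_i=1$ when $\zeta_i=1$. This is an algorithm for $f$, with $\delta_i=2p_k$ and $U_i=c_i(\zeta_i-\E\zeta_i)/\gamma_i$. For $q\ge1$,
\begin{equation}\label{eq:jump}
\E(|U_i|^q\mid\G_{i-1})\le4p_k\gamma_i^{1-q}.
\end{equation}
The events $\{\zeta_i=1\text{ for some }i\in I_k\}$ are independent and have probability at least $1-e^{-3p_k/2}\ge p_k$. On the $k$-th of them, $\bX\ge e^{-5}$ on $[k,k+1)$. By $(*)$, $\RR$ is not admissible.

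Each $U_i$ is bounded, so \eqref{eq:jump} with $q=1$ gives (N1). Together with Proposition \ref{prop:test} b), this proves necessity in Theorem \ref{th:sa} a). If the steps are nonincreasing and $m=m''$, then $p_k\le\bar\gamma_k^\theta\le\gamma_i^\theta$ for $i\in I_k$. So \eqref{eq:jump} gives (N2) with $q=1+\theta$, which proves necessity in b). \qed

\section{Proof of Lemma \ref{lem:track}}\label{app:track}

Choose an integer $T\ge2$ with $e^{1-T}\le\alpha$, and let $\beta\le1$. Put $y_i=(x_i-x_{i-1})/\gamma_i-U_i$. For $i>n(t)$ we have $y_i\in F^\beta(x_{i-1})$, hence $|y_i|\le c(1+|x_{i-1}|)$ with $c$ depending only on $F$. Set $r'=(r+2)e^{c(T+1)}$.

Let $n(t)\le n\le n(t+T)$, and assume that $|x_i|\le r'$ for $n(t)\le i<n$. Then $U_i=U_i^{r'}$ for $n(t)<i\le n$, and
\[
1+|x_n|\le r+2+c\sum_{n(t)<i\le n}\gamma_i(1+|x_{i-1}|).
\]
By induction and the discrete Gronwall lemma, $1+|x_n|\le r'$ for all $n$ in this range.

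Let $Y$ be the polygonal curve that starts at $\bX(t)$ and has velocity $y_i$ on $(\tau_{i-1}-\tau_{n(t)},\tau_i-\tau_{n(t)})$, for $n(t)<i\le n(t+T)$. It is $cr'$-Lipschitz, its domain contains $[0,T-1]$, and $|Y(\tau_n-\tau_{n(t)})-x_n|\le\beta$. Consequently, with $C=1+cr'$,
\[
\sup_{s\le T-1}|Y(s)-\bX(t+s)|\le C\beta,\qquad\dot Y\in F^{C\beta}(Y)\ \text{ almost everywhere.}
\]

If no $\beta$ had the required property, we would obtain such curves $Y_j$ for a sequence $\beta_j\to0$, with corresponding paths at $D$-distance more than $\alpha$ from $S$. By Ascoli's theorem, a subsequence converges uniformly on $[0,T-1]$. The convergence theorem for differential inclusions (\cite{AC}, Theorem 1.4.1) states that a uniform limit of equi-Lipschitz curves with $\dot Y_j\in F^{\eps_j}(Y_j)$ and $\eps_j\to0$ solves \eqref{eq:di}. The limit extends to an element of $S$. Since $e^{1-T}\le\alpha$, this is a contradiction. \qed

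\begin{thebibliography}{99}

\bibitem{Art} Z. Artstein, Invariant measures of differential inclusions applied to singular perturbations, \emph{J. Differential Equations} 152 (1999), 289--307.

\bibitem{AC} J.-P. Aubin and A. Cellina, \emph{Differential Inclusions}, Springer, 1984.

\bibitem{BH} M. Bena\"im and M. W. Hirsch, Asymptotic pseudotrajectories and chain recurrent flows, with applications, \emph{J. Dynam. Differential Equations} 8 (1996), 141--176.

\bibitem{BHS} M. Bena\"im, J. Hofbauer and S. Sorin, Stochastic approximations and differential inclusions, \emph{SIAM J. Control Optim.} 44 (2005), 328--348.

\bibitem{BS} M. Bena\"im and S. J. Schreiber, Ergodic properties of weak asymptotic pseudotrajectories for semiflows, \emph{J. Dynam. Differential Equations} 12 (2000), 579--598.

\bibitem{BHSa} P. Bianchi, W. Hachem and A. Salim, Constant step stochastic approximations involving differential inclusions: stability, long-run convergence and applications, arXiv:1612.03831.

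\bibitem{BRZ} P. Bianchi and R. Rios-Zertuche, A closed-measure approach to stochastic approximation, arXiv:2112.05482.

\bibitem{ER} P. Erd\H os and A. R\'enyi, On a new law of large numbers, \emph{J. Analyse Math.} 23 (1970), 103--111.

\bibitem{FR} M. Faure and G. Roth, Ergodic properties of weak asymptotic pseudotrajectories for set-valued dynamical systems, \emph{Stoch. Dyn.} 13 (2013). Numbering as in arXiv:1101.2154.

\bibitem{Hill} J. D. Hill, Remarks on the Borel property, \emph{Pacific J. Math.} 4 (1954), 227--242.

\bibitem{Kat} D. Katselis, Occupation measures in the ODE method: Wasserstein convergence and rates, arXiv:2611.05921.

\bibitem{LX} J. Li and Y. Xiao, The mean orbital pseudo-metric and the space of invariant measures, arXiv:2311.07208.

\bibitem{Lor} G. G. Lorentz, A contribution to the theory of divergent sequences, \emph{Acta Math.} 80 (1948), 167--190.

\bibitem{PP} J. Park and H. T. Pham, On a conjecture of Talagrand on selector processes and a consequence on positive empirical processes, \emph{Ann. of Math.} 199 (2024); arXiv:2204.10309.

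\bibitem{PR} T. Przyby\l owski and O. Riordan, Thresholds and expectation thresholds for larger $p$, arXiv:2302.03327.

\bibitem{Tal} M. Talagrand, Regularity of Gaussian processes, \emph{Acta Math.} 159 (1987), 99--149.

\end{thebibliography}

\end{document}
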